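\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\davg}{\delta^{\mathrm{avg}}}
\newcommand{\dcent}{\delta^{\mathrm{cent}}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}
\title[The Averaged Isoperimetric Inequality]{A Short Proof of the Averaged Isoperimetric Inequality for Nilpotent Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Young proved that a nilpotent group with Dehn function $O(n^k)$ has
averaged Dehn function $O(n^{k/2})$ when $k>2$ and $O(n\log n)$ when
$k=2$. His proof rests on two-sided Gaussian estimates for random
walks. We give a short proof which needs no estimate of any transition
probability. It uses volume doubling, Chebyshev polynomials, and the
diagonalization of a symmetric matrix. We also deduce Young's lower
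bound from the decay of the return probability alone.
\end{abstract}
\maketitle

\section{Introduction}

The Dehn function of a group records the area of the loops that are
hardest to fill. Gromov \cite[5.$\mathrm{A}'_6$]{Gro} suggested that a
typical loop should often be much easier, and Young \cite{You}
established this for nilpotent groups: a bound $O(n^k)$ on the largest
area gives a bound $O(n^{k/2})$ on the average area, with an extra
logarithm when $k=2$. The purpose of this paper is to give a simpler
proof of that theorem.

The difficulty lies in showing that $t$ consecutive steps of a random
loop cover a distance of order at most $\sqrt t$. A random loop is a
random walk conditioned on an unlikely event, so its probabilities are
ratios of small numbers. Young estimates the numerator and the
denominator separately, using the upper and lower Gaussian bounds of
Hebisch and Saloff-Coste \cite{HeSal} followed by a summation by parts
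over spheres. We know of no other proof of the full theorem.
Bogopolski and Ventura \cite{BogVen} treat abelian groups by elementary
counting and obtain $O(n\log^2 n)$ for a closely related average.
Brieussel, Tessera, and Zheng \cite{BTZ} bound displacements without
heat kernel estimates, using the structure of nilpotent Lie groups, but
their walks are unconditioned. The elementary Carne--Varopoulos
inequality \cite{Carne,Var} is not enough as it stands, since summing it
over a ball and dividing by the return probability costs a power of $n$.

We will instead compare the numerator with the denominator directly and
estimate neither. The comparison comes from Carne's expansion of $x^t$
in Chebyshev polynomials \cite{Carne}. Our contribution is to observe
that the truncated expansion remains useful on the whole real line, so
that it can be made homogeneous in two variables, one for each arc of
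the loop. The result is a Carne--Varopoulos inequality for loops
(Proposition \ref{loops}) which holds in every finitely generated group.
Nilpotence enters only to bound a ratio of volumes. The remaining step,
filling a loop by repeated bisection, is Young's; we write it as a
recursion, as in \cite{BogVen}.

Section \ref{defs} fixes notation and states the main theorem. Sections
\ref{cent} and \ref{lower} state and prove Young's accompanying lower
bound. The main theorem is proved in section \ref{upper}, which can be
read immediately after section \ref{defs}.

\section{Definitions}\label{defs}

We use $O$, $\Omega$, and $\Theta$ for upper, lower, and two-sided
asymptotic bounds. The symbols $c$ and $C$ denote positive constants
which may change from line to line; they depend only on the
presentation, the weights chosen below, and the exponent $k$.

Fix a finite presentation $G=F/R$, where $F$ is free on $e_1,\dots,e_d$.
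A \emph{letter} is one of the $2d+1$ symbols $e, e_1^{\pm1},\dots,
e_d^{\pm1}$, where $e$ stands for the identity, and a \emph{loop} is a
word in these letters which is trivial in $G$. The area $\delta(w)$ of a
loop is the least number of conjugates of relators and their inverses
whose product is $w$ in $F$. Area is subadditive and invariant under
conjugation. The Dehn function $\delta(n)$ is the largest area of a loop
of length at most $n$.

For an element or a word $g$, let $|g|$ be its distance from $e$ in the
word metric of $G$. For real $r>0$, let $B(r)=\{g\in G:|g|\le r\}$ and
$V(r)=\#B(r)$. If $G$ is nilpotent, then $V(r)=\Theta(r^D)$ for some
$D\ge0$, by the theorem of Bass and Guivarc'h \cite{Bass,Gui}. In
particular,
\begin{equation}\label{doubling}
V(5r)\le C\,V(r)\qquad\text{for all $r>0$.}
\end{equation}

Give the letters positive weights $\nu(s)$ with total mass $1$ and
$\nu(s)=\nu(s^{-1})$; the standard choice is $\nu=1/(2d+1)$. Let $p$ be
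the induced measure on $G$ and $p^{(n)}$ its $n$th convolution power,
and write $p^{(n)}(x,y)=p^{(n)}(x^{-1}y)$. A \emph{random loop of length
$n$} is a word $w=s_1\dots s_n$ whose letters are drawn independently
from $\nu$, conditioned to be a loop. Its law is invariant under cyclic
permutation of the letters. Its position at time $t$ is
$w(t)=s_1\dots s_t\in G$, and
\begin{equation}\label{bridge}
P(w(t)=g)=\frac{p^{(t)}(e,g)\,p^{(n-t)}(g,e)}{p^{(n)}(e)}.
\end{equation}
The \emph{averaged Dehn function} is $\davg(n)=E\,\delta(w)$.

\begin{thm}[Young]\label{upbound}
Let $G$ be a finitely generated nilpotent group with $\delta(n)=O(n^k)$.
For every finite presentation of $G$,
$$\davg(n)=\begin{cases}O(n^{k/2})&\text{if $k>2$,}\\
O(n\log n)&\text{if $k=2$.}\end{cases}$$
\end{thm}

The only fact about nilpotent groups used in the proof is
\eqref{doubling}.

\section{Centralized Isoperimetry}\label{cent}

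The group $R/[R,F]$ is abelian and is generated by the images of the
relators. Following Baumslag, Miller, and Short \cite{BMS}, let
$\dcent(w)$ be the word length of a loop $w$ in this group, and let
$\dcent(n)$ be its maximum over loops of length at most $n$.

\begin{thm}[Young]\label{lowbound}
Let $G$ be a finitely generated nilpotent group with any finite
presentation. If $\dcent(n)=\Omega(n^k)$ and $k\ge2$, then
$\davg(n)=\Omega(n^{k/2})$.
\end{thm}

Thus Theorem \ref{upbound} is sharp whenever $\delta$ and $\dcent$ are
both $\Theta(n^k)$ with $k>2$.

To use the hypothesis, write $R/[R,F]$ as the product of $\Z^b$ and a
finite group. The coordinates of $\Z^b$ give homomorphisms
$\phi_1,\dots,\phi_b:R\to\Z$ which are invariant under conjugation by
$F$ and satisfy
\begin{equation}\label{coords}
|\phi_j(w)|\le C\,\delta(w),\qquad
\dcent(w)\le C+C\sum_j|\phi_j(w)|.
\end{equation}
One can think of the $\phi_j$ as signed areas.

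\section{Lower Bounds}\label{lower}

In this section only, we use a theorem of Varopoulos on return
probabilities (see \cite{VSC,HeSal}): if $V(r)=\Theta(r^D)$ and $p$ is as
above, then
\begin{equation}\label{return}
p^{(n)}(e)=\Theta(n^{-D/2}).
\end{equation}
The plan is to read off the characteristic function of a signed area
from a twisted random walk operator, as is done for $\Z^2$ in
\cite{BCBC}. A single short loop of large signed area forces this
operator to have a spectral gap. No results on subgroup distortion are
needed.

\begin{proof}[Proof of Theorem \ref{lowbound}]
By \eqref{coords}, for every large $r$ there are a loop $z$ of length at
most $r$ and a $\phi\in\{\phi_1,\dots,\phi_b\}$ with
$|\phi(z)|\ge cr^k$. Then $\chi=\exp(i\pi\phi/\phi(z))$ is a
conjugation-invariant character of $R$, and $\chi(z)=-1$.

Consider the functions $f:F\to\C$ such that $f(\rho x)=\chi(\rho)f(x)$
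for all $\rho\in R$. For these, $|f|$ descends to $G$, and those with
$|f|\in\ell^2(G)$ form a Hilbert space. The group $F$ acts on it
unitarily by $U_gf(x)=f(xg)$, and $U_z=-I$ because $xz=(xzx^{-1})x$. The
operator $Q=\sum_s\nu(s)U_s$ is self-adjoint.

If $\|f\|=1$, then $\|U_zf-f\|=2$, so $\|U_sf-f\|\ge2/r$ for some letter
$s\neq e$ of $z$. By the parallelogram law, $\|U_sf+f\|\le2-r^{-2}$.
Both $s$ and $e$ have weight at least $\eta=\min\nu$, so
$\|Q\|\le1-\eta r^{-2}$.

Let $\xi$ equal $\chi$ on $R$ and $0$ elsewhere. Expanding powers of $Q$
as sums over words gives
$\langle Q^n\xi,\xi\rangle=p^{(n)}(e)\,E\chi(w)$ and
$|Q^m\xi|\le p^{(m)}$, whence $\|Q^m\xi\|^2\le p^{(2m)}(e)$. Taking
$m=\lfloor n/4\rfloor$ and using \eqref{return}, we get
$$|E\chi(w)|=\frac{|\langle Q^{n-2m}Q^m\xi,Q^m\xi\rangle|}{p^{(n)}(e)}
\le\|Q\|^{n/2}\,\frac{p^{(2m)}(e)}{p^{(n)}(e)}
\le C\exp\Bigl(-\frac{\eta n}{2r^2}\Bigr).$$
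Let $r$ be a fixed multiple of $\sqrt n$, small enough that the right
side is at most $1/2$. Then for large $n$,
$$\frac12\le E|1-\chi(w)|\le\frac{\pi\,E|\phi(w)|}{|\phi(z)|}
\le\frac{C\,\davg(n)}{n^{k/2}}.$$
\end{proof}

\section{Upper Bounds}\label{upper}

A loop cannot travel a distance $r$ in fewer than $r$ steps. We will
show that the weight of the loops which make such a trip in $t$ steps is
nearly a linear combination of the weights of those which make it in
$j<r$ steps, and is therefore nearly zero. The coefficients come from
the following lemma. The polynomial in its proof is the classical
approximation to $x^t$ on $[-1,1]$; see \cite{NewRiv,Carne}.

\begin{lemma}\label{poly}
Let $t$ and $n$ be integers, let $0<r\le t\le n/2$, and put
$\epsilon=\sqrt2\exp(-r^2/4t)$. There are real numbers $q_j$ such that
for all real $\lambda$ and $\mu$,
$$\Bigl|\lambda^t\mu^{n-t}-\sum_{0\le j<r}q_j\lambda^j\mu^{n-j}\Bigr|
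\le\epsilon\,(|\lambda|^n+|\mu|^n).$$
\end{lemma}

\begin{proof}
For $j\in\Z$, let $T_j$ be the polynomial of degree $|j|$ with
$T_j(\cos\theta)=\cos j\theta$. Let $S$ be a sum of $t$ independent
uniform signs. Then $E\cos S\theta=\cos^t\theta$, and so
$E\cos^2S\theta=(1+\cos^t2\theta)/2$. Hence
$$E\,T_S(x)=x^t,\qquad E\,T_S(x)^2=\frac{1+(2x^2-1)^t}{2}.$$
These are identities of polynomials, so they hold for all real $x$.
Since $-1\le2x^2-1\le x^4$, the second expression is at most
$\max(1,|x|)^{4t}$.

The polynomial $q(x)=E[T_S(x)\mathbf 1_{|S|<r}]=\sum q_jx^j$ has degree
less than $r$. By Cauchy--Schwarz and Hoeffding's bound
$P(|S|\ge r)\le2\exp(-r^2/2t)=\epsilon^2$,
$$|x^t-q(x)|=\bigl|E[T_S(x)\mathbf 1_{|S|\ge r}]\bigr|
\le\epsilon\max(1,|x|)^{2t}\le\epsilon\,(1+|x|^n).$$
Set $x=\lambda/\mu$ and multiply by $|\mu|^n$. The case $\mu=0$ follows
by continuity.
\end{proof}

\begin{prop}\label{loops}
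Let $w$ be a random loop of length $n$ in any finitely generated group.
For $1\le t\le n/2$ and $r>0$,
$$P\bigl(3r\le|w(t)|\le4r\bigr)\le
\frac{\sqrt2}{p(e)}\,\frac{V(5r)}{V(r)}\,\exp(-r^2/4t).$$
\end{prop}

\begin{proof}
Since $|w(t)|\le t$, we may assume $r\le t$. Let $X=B(r)$ and
$Y=\{y:2r\le|y|\le5r\}$, and for $0\le j\le n$ put
$$W_j=\sum_{x\in X,\;y\in Y}p^{(j)}(x,y)\,p^{(n-j)}(y,x).$$
The sets $X$ and $Y$ are at least $r$ apart, so $W_j=0$ for $j<r$. If
$x\in X$ and $3r\le|g|\le4r$, then $xg\in Y$, so \eqref{bridge} gives
\begin{equation}\label{below}
W_t\ge V(r)\,p^{(n)}(e)\,P\bigl(3r\le|w(t)|\le4r\bigr).
\end{equation}

The finite matrix $p(x^{-1}y)$, indexed by $B(5r+n)$, is symmetric and
substochastic. It therefore has a real orthonormal eigenbasis $\psi_i$,
with eigenvalues $\lambda_i\in[-1,1]$. A walk starting in $B(5r)$ cannot
leave $B(5r+n)$ in $n$ steps, so
$p^{(j)}(x,y)=\sum_i\lambda_i^j\psi_i(x)\psi_i(y)$ for $x,y\in B(5r)$
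and $j\le n$. Thus
$$W_j=\sum_{i,l}a_{il}b_{il}\,\lambda_i^j\lambda_l^{n-j},
\qquad\text{where }a_{il}=\langle\mathbf 1_X\psi_i,\psi_l\rangle,\quad
b_{il}=\langle\mathbf 1_Y\psi_i,\psi_l\rangle.$$
Using in turn Lemma \ref{poly}, the symmetry of $a$ and $b$, and
Parseval's identity,
\begin{align*}
W_t=W_t-\sum_{j<r}q_jW_j
&\le\epsilon\sum_{i,l}\frac{a_{il}^2+b_{il}^2}{2}\,
\bigl(|\lambda_i|^n+|\lambda_l|^n\bigr)\\
&=\epsilon\sum_i|\lambda_i|^n\sum_l(a_{il}^2+b_{il}^2)
=\epsilon\sum_{x\in X\cup Y}\sum_i|\lambda_i|^n\psi_i(x)^2.
\end{align*}
For even $n$, the last inner sum equals $p^{(n)}(e)$. For odd $n$, we
have $|\lambda_i|^n\le\lambda_i^{n-1}$, so it is at most
$p^{(n-1)}(e)\le p^{(n)}(e)/p(e)$. In both cases
$$W_t\le\epsilon\,V(5r)\,p^{(n)}(e)/p(e).$$
Compare this with \eqref{below} and cancel $p^{(n)}(e)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upbound}]
Let $w=s_1\dots s_n$ be a random loop. For $1\le t\le n/2$, Fubini's
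theorem, Proposition \ref{loops}, and \eqref{doubling} give
\begin{align*}
(3^{-k}-4^{-k})\,E|w(t)|^k
&=\int_0^\infty kr^{k-1}P\bigl(3r\le|w(t)|\le4r\bigr)\,dr\\
&\le C\int_0^\infty r^{k-1}\exp(-r^2/4t)\,dr.
\end{align*}
Rescaling $r$ by $\sqrt t$, we obtain
\begin{equation}\label{moment}
E|w(t)|^k\le Ct^{k/2}.
\end{equation}
This holds for $n/2<t\le n$ as well, because $|w(t)|=|s_{t+1}\dots s_n|$
has the same law as $|w(n-t)|$ by cyclic invariance.

Choose a shortest word for each element of $G$, taking the empty word
for $e$. Given any word $u$, let $\bar u$ be the chosen word with the
same value, and put $\alpha(u)=\delta(u\bar u^{-1})$. In $F$ we have
$$uv\,(\overline{uv})^{-1}=(u\bar u^{-1})\cdot
\bar u\,(v\bar v^{-1})\,\bar u^{-1}\cdot
\bigl(\bar u\,\bar v\,(\overline{uv})^{-1}\bigr).$$
The last factor is a loop of length at most $2|u|+2|v|$, so the bound on
the Dehn function gives
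$$\alpha(uv)\le\alpha(u)+\alpha(v)+C(|u|^k+|v|^k).$$

Let $f(t)=E\,\alpha(s_1\dots s_t)$, so that $f(n)=\davg(n)$ and
$f(1)\le\delta(2)$. Apply the last inequality to the two halves of
$s_1\dots s_t$. By cyclic invariance and \eqref{moment},
$$f(t)\le f(\lfloor t/2\rfloor)+f(\lceil t/2\rceil)+Ct^{k/2}
\qquad(2\le t\le n).$$
Start from $t=n$ and bisect until all pieces have length $1$. After $i$
rounds the pieces have length at most $\lceil n/2^i\rceil$. So the
process continues only while $2^i<n$, and the next round cuts at most
$2^i$ pieces, each of length at most $2n/2^i$. Therefore
$$\davg(n)\le n\,\delta(2)+Cn^{k/2}\sum_{0\le i<\log_2n}2^{i(1-k/2)}.$$
The sum is bounded if $k>2$ and is $O(\log n)$ if $k=2$.
\end{proof}

\section{Conclusion}

Since the proof of Theorem \ref{upbound} needs only \eqref{doubling}, it
applies unchanged to virtually nilpotent groups. Proposition \ref{loops}
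needs no hypothesis on the group at all. When doubling fails, it still
confines $w(t)$ to the radii at which $r^2/4t$ is not much larger than
$\log(V(5r)/V(r))$, and this may be useful where Gaussian estimates are
unavailable.

The letter $e$ is also inessential for the upper bound. We used $p(e)>0$
only at the end of the proof of Proposition \ref{loops}, and only for
odd $n$. Suppose that this letter is forbidden. If there are no loops of
odd length, then there is nothing to average for odd $n$. If there is a
loop of odd length $L$, then for odd $n\ge L$ we can use instead
$|\lambda_i|^n\le\lambda_i^{n-L}$ and
$p^{(n-L)}(e)\le p^{(n)}(e)/p^{(L)}(e)$. Theorem \ref{upbound} thus holds
for the average over loops of length $n$ in the letters $e_i^{\pm1}$,
and hence for the average over such loops of length at most $n$. These
are the spherical mean and mean Dehn functions of \cite{BogVen}, so for
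abelian groups both are $O(n\log n)$.

\end{document}
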